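# $G_2$-instantons on Kummer constructions from one eigenvalue bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gutwein's gluing theorem for equivariant families of $G_2$-instantons on Kummer constructions with singularities of codimension six. We also reprove its application, a smooth curve of $SO(14)$-instantons on a compact $G_2$-manifold. The only global estimate for the instanton operator is an unweighted $L^2$ eigenvalue bound. Our proof does not require the connections on the ALE spaces to be rigid, and this closes a gap in the original treatment of the example.

## 1. Introduction

A connection $A$ on a $G_2$-manifold $(Y,\phi)$ is a *$G_2$-instanton* if $\psi\wedge F_A=0$, where $\psi=*\phi$.

**Previous work.** Walpuski [W] constructed instantons on Joyce's resolutions of flat orbifolds with singularities of codimension four. Gutwein [G] proved a gluing theorem for codimension six, for families and with a finite symmetry group. He used it to construct a smooth one-parameter family of instantons on a compact $G_2$-manifold. These are the two theorems in the introduction of [G], and I know of no other proof of either.

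His proof inverts a second-order operator uniformly in weighted Hölder spaces. It uses a three-case blow-up argument, a Liouville theorem on $\mathbb R\times\mathrm{ALE}$, and indicial roots. Majewski [M] has developed a general, and much longer, weighted theory for Dirac operators on orbifold resolutions.

**What is new.** Theorems 1 and 2 below contain Gutwein's two theorems. No result of [G] is used.

1. The weighted linear theory is replaced by the inequality $\|b\|_{L^2}\le C\|L^*b\|_{L^2}$. This suffices because the error is $O(t^4)$ in $L^2$, while passing from $L^2$ to $C^0$ at the gluing scale $t$ costs only $t^{-7/2}$.
2. The hypothesis on the ALE connections is weaker, and the final estimate is sharper.
3. In the example, injectivity and irreducibility are read off from the holonomy around three loops. This replaces a compactness argument for gauge transformations and a second weighted estimate.
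4. A short toric computation replaces the rigidity theorem of Degeratu and Walpuski [DW], which rests on the derived McKay correspondence. The orthogonal version of that theorem stated in [G] is false in general (Remark 8), so the weaker hypothesis matters.

**Borrowed ideas.** The pregluing and the form of the equation are from [W, G]. The flat family and the involution in §5 are Gutwein's. Combining an $L^2$ bound with local regularity is Joyce's method for $G_2$-structures [J2]. Splitting off a fibrewise kernel is standard in adiabatic problems [P, M]. Comparing harmonic forms with sheaf cohomology follows [DW].

## 2. Setting and results

We write $\|\cdot\|$ for the $L^2$ norm. Constants are independent of the small parameter $t$ and of the family parameter $f$, which ranges over a compact interval $I$.

### The manifold

Let $Y_0$ be a compact flat $G_2$-orbifold in which each component $S$ of the singular set has a neighbourhood $(\mathbb R\times B_\kappa/\Gamma_S)/\Lambda_S$. Here $\Gamma_S\subset SU(3)$ is finite and acts freely on $\mathbb C^3\setminus0$. The group $\Lambda_S\cong\mathbb Z$ acts by translations on $\mathbb R$ and by Calabi–Yau automorphisms on $\mathbb C^3/\Gamma_S$.

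Let $(Z_S,\omega,\Omega)$ be a $\Lambda_S$-equivariant ALE Calabi–Yau resolution of $\mathbb C^3/\Gamma_S$. Thus $\Omega=\Omega_0$ and $\nabla^k(\omega-\omega_0)=O(\rho^{-6-k})$, where $\rho=|z|$. Give
$$N=\bigsqcup_S(\mathbb R\times Z_S)/\Lambda_S$$
the $G_2$-structure $ds\wedge t^2\omega+t^3\operatorname{Im}\Omega$, and put $r=t\rho$. The manifold $Y_t$ is obtained from $Y_0$ by replacing the singular neighbourhoods by $\{r<\kappa\}\subset N$. Set $r=\kappa$ elsewhere. The subset $\{r>0\}$ is identified with the smooth part of $Y_0$.

In the region $\kappa/4\le r\le\kappa/2$, Joyce interpolates between $t^2\omega$ and the flat form by a closed form $\omega_t$. This gives closed forms
$$\tilde\phi=ds\wedge\omega_t+t^3\operatorname{Im}\Omega,\qquad \psi'=\tfrac12\omega_t^2+t^3ds\wedge\operatorname{Re}\Omega,$$
extended to $Y_t$ by the flat ones. Norms and adjoints on $Y_t$ refer to $\tilde\phi$. Put $\tilde\psi=*\tilde\phi$. The form $\tau=\tilde\phi-*\psi'$ is supported in the interpolation region and is $O(t^6)$ with all derivatives.

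Joyce's theorem [J2, Theorems 10.3.7 and 11.6.1, Proposition 11.8.1; see also KN, §3.1] produces the torsion-free structure $\phi_t=\tilde\phi+\sigma$. The form $\sigma$ is smooth and exact, and
$$\|\sigma\|_{C^0}\le Ct^{1/2},\qquad d^*\sigma=d^*\mu,\qquad \mu=\tau+\tfrac13\langle\sigma,\tilde\phi\rangle\tau+q(\sigma).\tag{1}$$
Here $q$ is a universal smooth fibrewise function of $\tilde\phi$ and $\sigma$ that vanishes to second order at $\sigma=0$. Let $\psi_t$ be the closed 4-form dual to $\phi_t$.

### The gluing data

Let $G$ be a Lie group with an invariant inner product on its Lie algebra. We are given:

- A smooth family $A^0_f$ of flat connections on an orbifold $G$-bundle over $Y_0$.
- On each $Z_S$, a $\Lambda_S$-equivariant bundle with an invariant Hermitian Yang–Mills (HYM) connection $B$. Over $\{\rho>0\}$ there is an invariant flat connection $B^\infty$ with $\nabla^k(B-B^\infty)=O(\rho^{-5-k})$.
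- A smooth family $\xi_f$ of invariant sections of the adjoint bundle over $Z_S$, parallel for both $B$ and $B^\infty$.
- An identification of the bundles over $0<r<\kappa$ under which $A_f^0=B^\infty+\xi_f\,ds$.

In [G] the last formula is required only for $r\ge\kappa/8$. Extending it inwards changes neither the holonomy of $A_f^0$ nor the connection $\tilde A_f$ below.

A finite group $H$ acts compatibly on $Y_0$, on $N$ and on the bundles. It preserves the product structure of $N$, the function $r$, the 4-forms, $A_f^0$, $B$ and $\xi_f\,ds$. It may reverse orientation. Joyce's iteration is natural, so $\psi_t$ is invariant. From now on, "invariant" refers to $H$.

Fix a cutoff $\chi(r)$ equal to $1$ for $r\le\kappa/8$ and to $0$ for $r\ge\kappa/4$. The connection
$$\tilde A_f=A_f^0+\chi\,(B-B^\infty)$$
extends over $Y_t$ as $B+\xi_f\,ds$. Since $\xi_f$ is parallel, its curvature $\tilde F$ is independent of $f$. In the scaled metric $|B-B^\infty|=O(t^4r^{-5})$. Hence $\tilde\psi\wedge\tilde F$, which is supported in $\kappa/8\le r\le\kappa/4$, is $O(t^4)$ with all derivatives.

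### Local estimates

Fix $\alpha\in(0,1)$ and put $w=t+r$. Let $U_x$ be the ball of radius $cw(x)$ about $x$, for a small fixed $c$. After rescaling the doubled ball $2U_x$ to unit size, $\tilde\phi$ and $\tilde A_f$ are uniformly bounded in every $C^k$ in suitable charts. This is immediate from the ALE asymptotics.

Let $|u|_{k;U_x}$ be the scale-invariant $C^{k,\alpha}$ norm, in which $\nabla^j u$ is weighted by $w(x)^j$. Derivatives use $\tilde A_{f_0}$ for a fixed $f_0$. Put
$$\|u\|_{k,\beta}=\sup_x w(x)^{-\beta}|u|_{k;U_x},$$
$$\|u\|_{\mathcal X}=\|u\|+\|u\|_{1,-7/2},\qquad \|u\|_{\mathcal Y}=\|u\|+\|u\|_{0,-9/2}.$$
The norm $\|\cdot\|_{k,\beta}$ is equivalent to the $C^{k,\alpha}_{\beta,t}$ norm of [G]. We have $\|\tilde F\|_{0,-6}\le Ct^4$, and $\|\partial_f^\ell\tilde A_f\|_{1,0}\le C_\ell$ for $\ell\ge1$.

For a connection $A$ and a $G_2$-structure with 4-form $\psi$, define an operator on adjoint-valued forms by
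$$L:\Omega^1\oplus\Omega^7\to\Omega^6\oplus\Omega^0,\qquad L(a,\zeta)=(\psi\wedge d_Aa-d_A^*\zeta,\ d_A^*a).$$
Let $L_f$ be this operator for $(\tilde\phi,\tilde A_f)$. It is $H$-equivariant.

The cross product $v\times a=\pm*(\psi\wedge v\wedge a)$ is orthogonal to $v$ and has norm $|v\wedge a|$. So the symbols of $L$ and $L^*$ at $v$ are $|v|$ times isometries. In particular $L$ is elliptic, and $LL^*=\nabla^*\nabla$ for flat data.

For $\mathcal D=L_f$ or $d+d^*$, the interior Schauder estimate reads
$$|u|_{1;U_x}\le C\big(w(x)\,|\mathcal Du|_{0;2U_x}+w(x)^{-7/2}\|u\|_{L^2(2U_x)}\big).\tag{2}$$
Consequently
$$\|u\|_{\mathcal X}\le C\big(\|\mathcal Du\|_{0,-9/2}+\|u\|\big).\tag{3}$$

### The theorems

We assume that the following hold for every $f\in I$.

- **(U1)** On $(Y_0,A_f^0)$ there is no nonzero invariant $b$ with $L^*b=0$.
- **(U2)** On $(N,B+\xi_f\,ds)$, with $t=1$, there is no nonzero invariant $b\in L^2$ with $L^*b=0$ and $\nabla_sb=0$.

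**Theorem 1.** *The connections $\tilde A_f$ are invariant and satisfy $\|\psi_t\wedge\tilde F\|_{\mathcal Y}\le Ct^4$. If (U1) and (U2) hold, then for all small $t$ there is a smooth family of invariant $G_2$-instantons $A_f=\tilde A_f+a_f$ on $(Y_t,\phi_t)$ with*
$$\|\partial_f^\ell a_f\|_{\mathcal X}\le C_\ell\,t^4\qquad\text{for all }\ell\ge0.$$

Gutwein assumes (U1) and a fibrewise rigidity condition, which implies (U2) by Lemma 4. His estimates are $\|a_f\|_{1,-1-\varepsilon}\le Ct^{\min(1/2+\varepsilon,\,4)}$ for $0<\varepsilon<4$, and likewise for the $f$-derivatives. They follow from ours because $t\le w\le C$.

**Theorem 2.** *Let $Y_0$ be the orbifold of [J1, Example 18], and let $I\subset\mathbb R\setminus\pi\mathbb Z$ be a compact interval. There are a Kummer construction $(Y_t,\phi_t)$ and an $SO(14)$-bundle over it which, for small $t$, carries a smooth family $(A_f)_{f\in I}$ of $G_2$-instantons. They are non-flat, pairwise gauge inequivalent, and infinitesimally irreducible: the adjoint bundle has no nonzero parallel section.*

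## 3. The eigenvalue bound

On $N$, identify forms for different $t$ by rescaling orthonormal coframes. The $G_2$-structure on $N$ is parallel, so
$$L^*=\gamma\,(\nabla_s+t^{-1}D),\qquad \nabla_s=\partial_s+\operatorname{ad}\xi_f .$$
Here $\gamma$ is the symbol at $ds$, a parallel isometry, and $D=\sum_{i=1}^6\gamma_i\nabla_i$ is an operator on $Z=Z_S$ independent of $t$ and $f$. Polarising the symbol identity shows that the $\gamma_i$ are skew and satisfy the Clifford relations. Thus $D$ is symmetric. It commutes with the skew operator $\nabla_s$, so for compactly supported $b$,
$$\|L^*b\|^2=\|\nabla_sb\|^2+t^{-2}\|Db\|^2.\tag{4}$$

Let $\mathcal K$ be the kernel of $D$ in $L^2(Z)$, and let $\Pi$ be the orthogonal projection onto it.

**Lemma 3.** *The space $\mathcal K$ is finite-dimensional, and its elements satisfy $\nabla^ku=O(\rho^{-5-k})$. For compactly supported $u$ on $Z$,*
$$\|(1+\rho)^{-1}(u-\Pi u)\|\le C\|Du\|.$$

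*Proof.* Let $\mathcal E$ be the completion of $C_c^\infty$ in the norm $\|\nabla u\|+\|(1+\rho)^{-1}u\|$. On $\mathbb R^6$ the flat operator satisfies $\|D_0u\|=\|\nabla u\|\ge2\|u/\rho\|$, by Hardy's inequality. On the end of $Z$ we have
$$D-D_0=O(\rho^{-6})\nabla+O(\rho^{-5}).$$
So $\|u\|_{\mathcal E}\le C\|Du\|$ when $u$ is supported far out. With the interior estimate, this gives
$$\|u\|_{\mathcal E}\le C(\|Du\|+\|u\|_{L^2(K)})$$
for all $u$ and some compact $K$. By Rellich's theorem, $D:\mathcal E\to L^2$ has finite-dimensional kernel and closed range.

Let $u$ lie in this kernel. Interior estimates on balls of radius comparable to $\rho$ give $|u|+\rho|\nabla u|=O(\rho^{-2})$. Cut $u$ off to the end and lift it to $\mathbb R^6$. Then $D_0u=O((1+\rho)^{-7})$. The fundamental solution of $D_0$ is $O(\rho^{-5})$, so its convolution with $D_0u$ is also $O(\rho^{-5})$. This convolution equals $u$, because the difference is harmonic and tends to zero. Interior estimates give the decay of the derivatives.

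Hence the kernel in $\mathcal E$ lies in $\mathcal K$. Conversely, an $L^2$ solution has $\nabla u\in L^2$ and so lies in $\mathcal E$. Since $(1+\rho)\mathcal K\subset L^2$, the projection $\Pi$ is bounded on $\mathcal E$. On $\ker\Pi$ the operator $D$ is injective with closed range, which is the stated inequality. ∎

Let $\mathcal H^1$ be the space of $L^2$ forms of type $(0,1)$ on $Z$, with values in the complexified adjoint bundle, that are killed by $\bar\partial_B$ and $\bar\partial_B^*$.

**Lemma 4.** $\mathcal K=\{ds\wedge *_Zu:\ u\text{ a real adjoint-valued 1-form with }u^{0,1}\in\mathcal H^1\}$.

*Proof.* Write an element of $\mathcal K$ as $(*v,\zeta_0)$ with $v=\zeta_1ds+u$. The equations are
$$\psi\wedge d_Bv=\pm*d_B\zeta_0,\qquad d_B^*v=0.$$
Applying $d_B$ to the first gives $\nabla^*\nabla\zeta_0=0$, since $\psi\wedge F_B=0$. So $\zeta_0=0$ by the maximum principle. The remaining equations are
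$$d_B^*u=0,\qquad \omega^2\wedge d_Bu=0,\qquad 2\operatorname{Re}\Omega\wedge d_Bu=\omega^2\wedge d_B\zeta_1 .$$
The last is equivalent to its $(3,2)$-part, $\Omega\wedge\bar\partial_Bu^{0,1}=\omega^2\wedge\partial_B\zeta_1$. Applying $\bar\partial_B$ and using that $B$ is HYM gives $\nabla^*\nabla\zeta_1=0$, so $\zeta_1=0$. The last equation now says $\bar\partial_Bu^{0,1}=0$. The other two are the real and imaginary parts of $\bar\partial_B^*u^{0,1}=0$. ∎

Thus $\mathcal K$ is the space written $*_{\hat\Omega}\mathcal H^1$ in [G]. The spaces $\mathcal K$ form a vector bundle over the circles $\mathbb R/\Lambda_S$. Condition (U2) says that this bundle has no nonzero invariant $\nabla_s$-parallel section.

Gutwein assumes that, for each $S$, either $\mathcal K=0$, or a subgroup of $H$ acting trivially on $s$ fixes no nonzero element of $\mathcal K$. Then there are no nonzero invariant sections at all, so (U2) holds.

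**Proposition 5.** *Assume (U1) and (U2). For small $t$, all $f\in I$ and all invariant $b$ on $Y_t$,*
$$\|b\|\le C\|L_f^*b\|.$$

*Proof.* First let $b$ be supported in $\{r\le\kappa/8\}$, and regard it as a section on $N$. The fibrewise projection $\Pi$ commutes with $H$ and with $\nabla_s$. By (U2), the Poincaré inequality on the circles gives
$$\|\Pi b\|\le C\|\nabla_s\Pi b\|\le C\|\nabla_sb\|,$$
uniformly on the compact interval $I$. On the support of $b$ we have $1+\rho\le C/t$. So Lemma 3 and (4) give
$$\|b\|\le\|\Pi b\|+\frac Ct\Big\|\frac{b-\Pi b}{1+\rho}\Big\|\le C\big(\|\nabla_sb\|+t^{-1}\|Db\|\big)\le C\|L_f^*b\|.$$

For general $b$, apply this to $\chi(2r)b$. Since the cutoff is independent of $t$,
$$\|b\|\le C\big(\|L_f^*b\|+\|b\|_{L^2(r\ge\kappa/16)}\big).\tag{5}$$

Suppose the proposition fails. Then there are $t_n\to0$, $f_n\to f$ and invariant $b_n$ with $\|b_n\|=1$ and $\|L_{f_n}^*b_n\|\to0$. On compact subsets of the smooth part of $Y_0$, the operators converge smoothly to the flat one. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to an invariant $b\in L^2(Y_0)$ with $L^*b=0$ off the singular set. By (5), $b\ne0$.

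A cutoff at distance $\epsilon$ from the singular set has gradient of $L^2$ norm $O(\epsilon^2)$. So $L^*b=0$ holds weakly on all of $Y_0$, and $b$ is smooth. This contradicts (U1). ∎

## 4. Proof of Theorem 1

### The error

**Lemma 6.** $\|\psi_t-\tilde\psi\|_{\mathcal X}\le Ct^6$.

*Proof.* By (1), $\sigma$ is the orthogonal projection of $\mu$ onto the exact forms, so $\|\sigma\|\le\|\mu\|$. Also $(d+d^*)\sigma=d^*\mu$, so (3) gives $\|\sigma\|_{\mathcal X}\le C\|\mu\|_{\mathcal X}$.

The standard product and composition estimates in Hölder spaces give $|q(\sigma)|_{1;U_x}\le C\|\sigma\|_{C^0}|\sigma|_{1;U_x}$. Therefore
$$\|\sigma\|_{\mathcal X}\le Ct^6+Ct^{1/2}\|\sigma\|_{\mathcal X},$$
and $\|\sigma\|_{\mathcal X}\le Ct^6$ for small $t$. The 4-form is a smooth fibrewise function of the 3-form, so the lemma follows. ∎

For any algebraic product, the definitions and $t\le w\le C$ give
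$$\|uv\|_{\mathcal Y}\le C\|u\|_{\mathcal X}\|v\|_{0,0},\qquad \|v\|_{0,0}+t\|\nabla v\|_{0,0}\le Ct^{-7/2}\|v\|_{\mathcal X}.\tag{6}$$
Put $e=(\psi_t\wedge\tilde F,0)$. Since $\|\tilde F\|_{0,0}\le Ct^{-2}$,
$$\|e\|_{\mathcal Y}\le\|\tilde\psi\wedge\tilde F\|_{\mathcal Y}+Ct^6t^{-2}\le C_0t^4.$$

### The right inverse

Let $\mathcal X$ and $\mathcal Y$ now denote the Banach spaces of invariant $C^{1,\alpha}$ and $C^{0,\alpha}$ sections in the domain and target of $L_f$. By Proposition 5, the self-adjoint elliptic operator $L_fL_f^*$ is invertible on invariant sections. So
$$R_f=L_f^*(L_fL_f^*)^{-1}:\mathcal Y\to\mathcal X$$
is a right inverse of $L_f$, depends smoothly on $f$, and is uniformly bounded on $L^2$.

Let $P=1-RL$, an orthogonal projection. Differentiating in $f$ gives
$$\dot R=P\dot L^*R^*R-R\dot LR,\qquad \dot P=-R\dot LP-P\dot L^*R^*.$$
The $f$-derivatives of $L$ are uniformly bounded multiplication operators. By induction, every $\partial_f^\ell R$ is uniformly bounded on $L^2$. Now apply (3) to $LR=1$ and, inductively, to its $f$-derivatives. This gives
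$$\|\partial_f^\ell R_f\|_{\mathcal Y\to\mathcal X}\le C_\ell.\tag{7}$$

### The contraction

For $u=(a,\zeta)$ and $A=\tilde A_f+a$, consider the equation
$$\big(\psi_t\wedge F_A-d_A^*\zeta,\ d^*_{\tilde A_f}a\big)=e+L_fu+T_fu+Q(u,u)=0.\tag{8}$$
Here $T_fu=((\psi_t-\tilde\psi)\wedge d_{\tilde A_f}a,\,0)$, and $Q$ is algebraic, bilinear and independent of $f$. Lemma 6 and (6) give
$$\|\partial_f^\ell T_f\|_{\mathcal X\to\mathcal Y}\le C_\ell t^{3/2},\qquad \|Q(u,v)\|_{\mathcal Y}\le Ct^{-7/2}\|u\|_{\mathcal X}\|v\|_{\mathcal X}.$$

With $u=t^4R_fy$, equation (8) becomes
$$y=-t^{-4}e-T_fR_fy-t^4Q(R_fy,R_fy).$$
The first term is constant and has norm at most $C_0$. On the ball $\|y\|_{\mathcal Y}\le2C_0$, the other two terms are $O(t^{1/2})$, as is each of their derivatives in $(f,y)$. For small $t$ the right side is therefore a contraction of this ball. By the implicit function theorem, its fixed point is smooth in $f$, and each derivative is bounded uniformly in $t$. Then (7) gives $\|\partial_f^\ell u_f\|_{\mathcal X}\le C_\ell t^4$.

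For regularity, fix $t$. The operator $L_{f_0}+T_{f_0}$ is elliptic. By (8), $(L_{f_0}+T_{f_0})u_f$ is a polynomial in $u_f$ whose coefficients are smooth on $I\times Y_t$. So if $f\mapsto u_f$ is smooth into $C^{k,\alpha}$, it is smooth into $C^{k+1,\alpha}$. Hence it is smooth into $C^\infty$.

Finally, $d\psi_t=0$ and the Bianchi identity give $d_Ad_A^*\zeta=0$. Thus $d_A^*\zeta=0$ and $\psi_t\wedge F_A=0$. ∎

## 5. Proof of Theorem 2

Joyce's orbifold is $Y_0=\mathbb R^7/\Gamma$, where $\Gamma$ is generated by
$$\begin{aligned}
g_1(y)&=(y_2,y_3,y_7,-y_6,-y_4,y_1,y_5),\\
g_2(y)&=(\tfrac12-y_1,\tfrac12-y_2,-y_3,-y_4,\tfrac12+y_5,\tfrac12+y_6,y_7),\\
g_3(y)&=y+(1,0,\dots,0).
\end{aligned}$$
It contains the translations $\mathbb Z^7$. By [J1, Example 18], the singular set is one circle, the image of the line spanned by $v=(1,1,1,-1,1,1,1)$. It has a neighbourhood $S^1\times B_\kappa/\mathbb Z_7$, where $\mathbb Z_7=\langle g_1\rangle$ acts on $\mathbb C^3$ with weights $(1,2,4)$.

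The map $y\mapsto-y$ normalises $\Gamma$ and preserves the flat 4-form. We take $H=\{\pm1\}$ and, at first, $G=O(14)$.

### The flat family

Each $g\in\langle\Gamma,-1\rangle$ has the form $(gy)_j=\epsilon_jy_{\pi(j)}+c_j$. Let it act on $\mathbb C^7=\mathbb R^{14}$ by $(gx)_j=x_{\pi(j)}$ if $\epsilon_j=1$, and by $(gx)_j=\overline{x_{\pi(j)}}$ if $\epsilon_j=-1$. Conjugation by $g$ acts on
$$\mathfrak t=\{\operatorname{diag}(iy_1,\dots,iy_7)\}\cong\mathbb R^7$$
by the linear part of $g$.

Take $\kappa$ small. Choose a smooth $\langle\Gamma,-1\rangle$-equivariant map $h:\mathbb R^7\to\mathbb R^7$ which, within distance $\kappa$ of each singular line, is the orthogonal projection onto that line. Interpolating radially to the identity gives such a map. Then
$$A_f^0=d+2if\operatorname{diag}(dh_1,\dots,dh_7)$$
is flat and invariant under $\langle\Gamma,-1\rangle$. In the parallel frame $\operatorname{diag}(e^{-2ifh_j})$, the element $g$ acts by
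$$\varrho_f(g)=\operatorname{diag}(e^{2ifc_j})\circ g.$$
In particular, the real trace of $\varrho_f(g_2)$ is
$$\operatorname{tr}\varrho_f(g_2)=2+4\cos f.\tag{9}$$

The $j$-th unit translation rotates the $j$-th complex line by $2f\notin2\pi\mathbb Z$ and fixes the others. So the centraliser of $\varrho_f(\mathbb Z^7)$ in $\mathfrak{so}(14)$ is $\mathfrak t$. This has two consequences.

- A solution of $L^*b=0$ on $Y_0$ is parallel, so its value at the origin lies in $(\Lambda^6\oplus\Lambda^0)\otimes\mathfrak t$. The involution acts on this space by $-1$. Hence **(U1) holds**.
- The group $\varrho_f(\Gamma)$ fixes no nonzero element of $\mathfrak{so}(14)$. Indeed, the vectors of $\mathfrak t$ fixed by $g_1$ are the multiples of $v$, and $g_2$ moves $v$.

Near the singular circle,
$$A_f^0=d+\xi_f\,ds,\qquad \xi_f=\tfrac{2f}{\sqrt7}J,\qquad J=\operatorname{diag}(iv_j).$$
Write $\mathbb C^7=\mathbb R^7\oplus J\mathbb R^7=W_0\otimes\mathbb R^2$. Then $\mathbb Z_7$ acts only on $W_0$, by its real regular representation. This is $\mathbb R\oplus\mathbb C^3$, with weights $(1,2,4)$ on $\mathbb C^3$. The element $J$ and the involution act only on $\mathbb R^2$, by a rotation and a reflection.

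### The bundle on the resolution

Let $p_1,p_2,p_3$ be the standard basis of $\mathbb Z^3$, and put
$$q_1=\tfrac17(4,1,2),\qquad q_2=\tfrac17(2,4,1),\qquad q_3=\tfrac17(1,2,4).$$
With indices modulo 3, these satisfy $2q_j=p_j+q_{j-1}$. The crepant resolution $Z$ of $\mathbb C^3/\mathbb Z_7$ is toric, with lattice $\mathbb Z^3+\mathbb Zq_3$. Its fan subdivides the triangle $p_1p_2p_3$ into the seven triangles
$$q_1q_2q_3,\qquad p_jq_jq_{j+1},\qquad p_{j-1}p_jq_j .$$

This is the $\mathbb Z_7$-Hilbert scheme. It has an ALE Calabi–Yau metric, unique in its Kähler class [DW, Theorem 1.1(1); J2, Theorem 8.2.3]. The map $\iota(z)=-z$ lies in the connected torus, so it preserves the class and hence the metric. Also $\iota^*\Omega=-\Omega$. Thus $H$ acts on $N=S^1\times Z$ by $(s,z)\mapsto(-s,\iota z)$, preserving the 4-form.

Let $\Sigma_j$ be the toric divisor of $p_j$. Put $M_j=\mathcal O(\Sigma_j)$ and $M^n=\bigotimes M_j^{n_j}$ for $n\in\mathbb Z^3$. Multiplication by $z^n$ identifies sections of $M^n$ over $\{\rho>0\}$ with functions on $\mathbb C^3\setminus0$ that transform like $z^n$ under $\mathbb Z_7$. This defines a flat Hermitian metric there. Pulling back such functions defines a lift of $\iota$, which extends over $Z$.

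Choose an $\iota$-invariant Hermitian metric on $M_j$ equal to the flat one for $\rho\ge1$. Rescaling it by $e^\varphi$ gives an HYM connection precisely when $\varphi$ solves a Poisson equation with compactly supported source. That equation has a unique solution with $\nabla^k\varphi=O(\rho^{-4-k})$ [J2, Theorem 8.3.5]. So $M_j$ has an invariant HYM connection with the required decay.

Now set
$$W=\mathbb R\oplus M_1\oplus M_2\oplus M_3,\qquad E=W\otimes_{\mathbb R}\mathbb R^2,$$
with the induced connection $B$. The endomorphism $J$ is parallel. The involution acts by $\iota$ on $W$ and by the reflection on $\mathbb R^2$. These are equivariant gluing data, and it remains to check (U2).

**Lemma 7.** *Let $|n_1|+|n_2|+|n_3|\le2$. Then $\mathcal H^1(M^n)=0$ unless $M^n=M_j^2$ for some $j$. On $\mathcal H^1(M_j^2)$, the map $\iota$ acts by $-1$.*

*Proof. Step 1: the equivariant map $\mathcal H^1(M^n)\to H^2(Z,K_Z\otimes M^{-n})$, $\nu\mapsto[\bar*\nu]$, is injective.*

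By Lemmas 3 and 4, $\nu=O(\rho^{-5})$. Since $H^2_c(\mathbb C^3,\mathcal O)=0$, the lift of $\nu$ agrees near infinity with a $\bar\partial$-closed form on all of $\mathbb C^3$. The Bochner–Martinelli kernel is $O(\rho^{-5})$, so convolution with it gives a primitive that is $O(\rho^{-4})$. Average this over $\mathbb Z_7$ and cut it off. On $Z$ we obtain
$$\nu=\nu_c+\bar\partial k,$$
with $k=O(\rho^{-4})$ and with $\nu_c$ closed and compactly supported. By Stokes' theorem, $\|\nu\|^2=\int\nu_c\wedge\bar*\nu$. This vanishes if $\bar*\nu$ is exact.

*Step 2: computing $H^2(Z,M^{-n})$.*

Higher analytic and algebraic cohomology agree, since $Z$ is proper over an affine variety with one singular point. By [CLS, Theorem 9.1.3],
$$H^2(Z,M^{-n})=\bigoplus_mH^1(V_m;\mathbb C),$$
summed over the invariant Laurent monomials $z^m$. Here $V_m$ is the full subcomplex of the triangulation on those $p_j$ with $m_j<n_j$ and those $q_j$ with $y_j:=\langle m,q_j\rangle<0$. The $y_j$ are integers, and $m_j=2y_j-y_{j-1}$.

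Suppose $H^1(V_m)\ne0$. Then the complement of $V_m$ in the plane has a bounded component. This component contains some $q_j$ and no corner of the triangle. The $q_j$ are mutually adjacent, and $q_j$ is adjacent to $p_j$ and $p_{j-1}$. So $\max y_j\ge0$, and
$$y_j\ge0\ \Longrightarrow\ m_j<n_j\ \text{ and }\ m_{j-1}<n_{j-1}.\tag{10}$$

If all $y_j$ were equal, then $n_j>m_j\ge0$ for all three $j$, which is excluded. By cyclic symmetry we may assume that $y_1$ is maximal and $y_3<y_1$. Then
$$1\le y_1+1\le m_1<n_1\le2.$$
So $n=(2,0,0)$, $y_1=0$ and $y_3=-1$. Next, $m_3=-2-y_2<0$ gives $y_2\in\{-1,0\}$. The value $y_2=0$ would give $m_2=0$, contrary to (10). Hence $m=(1,-2,-1)$.

The map $\iota$ acts on this summand as it does on $z^{m-n}$, which has even degree. Since $K_Z$ is trivialised by the odd form $\Omega$, the lemma follows. ∎

The complexified adjoint bundle of $E$ is
$$(\Lambda^2W_{\mathbb C}\otimes S^2\mathbb R^2)\oplus(S^2W_{\mathbb C}\otimes\Lambda^2\mathbb R^2),\qquad W_{\mathbb C}=\mathcal O\oplus\bigoplus_j(M_j\oplus M_j^{-1}).$$
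It is a sum of line bundles covered by Lemma 7. The squares $M_j^2$ occur only in the second summand, and the reflection acts on $\Lambda^2\mathbb R^2$ by $-1$. So the involution acts on $\mathcal H^1$ by $+1$.

The involution reverses $ds$ and commutes with $*_Z$. By Lemma 4, it acts by $-1$ on the fibre $\mathcal K$ over $s=0$. An invariant parallel section therefore vanishes at $s=0$, hence everywhere. So **(U2) holds**.

### Conclusion

Theorem 1 now gives a smooth family of instantons $A_f$. The glued vector bundle is orientable, because $\Gamma$ acts on $\mathbb R^{14}$ with determinant one, $E$ has the complex structure $J$, and the overlap is connected. So the $A_f$ are $SO(14)$-connections.

Fix based loops in the smooth part of $Y_0$ representing $g_1,g_2,g_3$. Along them, $A_f-A_f^0$ and its $f$-derivative are $O(t^4)$. So as $t\to0$, their holonomies converge to $\varrho_f(g_i)$ in $C^1(I)$.

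*Injectivity.* By (9), the trace of the second holonomy has derivative $-4\sin f+o(1)$. For small $t$ this gauge-invariant function is strictly monotone on $I$.

*Irreducibility.* The three matrices $\varrho_f(g_i)$ have no common nonzero fixed vector in $\mathfrak{so}(14)$. This condition is open and $I$ is compact, so it also holds for the holonomies of $A_f$.

*Non-flatness.* The bundle $M_1$ has degree one on the compact curve of the edge $q_1q_2$. So $B$ is not flat, and $\sup|\tilde F|\ge ct^{-2}$. By (6),
$$|F_{A_f}-\tilde F|\le C(|\nabla a_f|+|a_f|+|a_f|^2)\le Ct^{-1/2}.$$
Hence $F_{A_f}\ne0$ for small $t$. ∎

**Remark 8.** The $M_j$ are tautological bundles, so the last proposition of [G, §2.3] would give $\mathcal H^1=0$ for $B$. Its proof identifies the dual of a tautological bundle with the tautological bundle of the dual representation. These agree at infinity, but in general not on $Z$. In fact $\mathcal H^1(M_1^2)\ne0$.

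To see this, note that $z_2$ is a holomorphic section of $M_1^2$ over $\{\rho>0\}$. It has a pole along the divisor of $q_1$, because $\langle(-2,1,0),q_1\rangle=-1$. Cut it off near the exceptional set and solve a Poisson equation. This gives a smooth section $k=z_2+O(\rho^{-4})$ with $\bar\partial^*\bar\partial k=0$, so $\bar\partial k\in\mathcal H^1(M_1^2)$. If $\bar\partial k=0$, then $k-z_2$ is holomorphic near infinity and decays, so it vanishes by Hartogs' theorem. This contradicts the pole.

## Appendix. Other nearby 4-forms

This appendix is not used above. Lemma 6 used Joyce's equation, whereas [G] uses only Hölder bounds of order $t^{1/2}$ on its solution. Under Gutwein's hypothesis, the smooth family of instantons exists for **any** closed invariant 4-form $\psi_t$ with $\|\psi_t-\tilde\psi\|_{0,0}\le Ct^{1/2}$. Only the norms in §4 need to change.

Under that hypothesis $\Pi b=0$ in the proof of Proposition 5. That proof then gives $\|b/w\|\le C\|L^*b\|$ for invariant $b$ supported in $\{r\le\kappa/8\}$. By the cutoff and Proposition 5 itself, the same holds for all invariant $b$.

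We apply Agmon's conjugation argument. Put
$$\theta_x=\big(1+\operatorname{dist}(\cdot,Hx)/w(x)\big)^{-\delta},$$
so that $|d\theta_x|\le C\delta\theta_x/w$. If $LL^*b=y$, then
$$\|L^*(\theta_xb)\|^2=\langle y,\theta_x^2b\rangle+\big\||d\theta_x|b\big\|^2\le\|w\theta_xy\|\,\|\theta_xb/w\|+C\delta^2\|\theta_xb/w\|^2.$$
For a small fixed $\delta\in(0,\frac12)$, this gives $\|\theta_xRy\|\le C\|w\theta_xy\|$. Interior $L^2$ estimates on the balls $U_{x'}$ give the same bound for $\|w\theta_x\nabla Ry\|$. Together with (2), this shows that $R$ is uniformly bounded for the norms
$$\begin{aligned}
\|u\|_{\mathcal X'}&=\|u\|_{1,-1}+\sup_xw(x)^{-5/2}\big(\|\theta_xu\|+\|w\theta_x\nabla u\|\big),\\
\|y\|_{\mathcal Y'}&=\|y\|_{0,-2}+\sup_xw(x)^{-5/2}\|w\theta_xy\|.
\end{aligned}$$
In these norms $Q$ is uniformly bounded and $T_f=O(t^{1/2})$.

The error is supported in $\{r\le\kappa/4\}$ and satisfies $|e|\le C(t^{9/2}w^{-6}+t^4)$, with the corresponding Hölder bound. So $\|e\|_{0,-2}\le Ct^{1/2}$, and $we$ has $L^2$ norm $O(t^{5/2})$ on each slice $s=\text{const}$. Moreover $\theta_x\le w(x)^\delta\operatorname{dist}(\cdot,Hx)^{-\delta}$, and $|s|^{-2\delta}$ is locally integrable. Hence $\|e\|_{\mathcal Y'}\le Ct^\delta$.

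For small $t$, the map $y\mapsto-e-T_fR_fy-Q(R_fy,R_fy)$ is therefore a contraction on a ball of radius $O(t^\delta)$. Smoothness and the instanton equation follow exactly as in §4.
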